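# Sharp Rates and a Cascade Criterion for Approximate Nash Equilibria in Graphon Mean Field Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Graphon mean field equilibria serve as substitutes for Nash equilibria of large graph games. The approximation theorem of Cui and Koeppl justifies this for Lipschitz graphons and piecewise Lipschitz policies, but it gives no rate and exempts a small fraction of agents from the equilibrium condition. We determine when this exemption can be removed, and at what cost. Let $\Delta$ be $1/N$ plus the cut-norm distance between an $N$-agent network and a graphon bounded in $L^q$. In the worst case, the smallest $\varepsilon$ for which an $\varepsilon$-Nash equilibrium of all agents exists near a given graphon equilibrium has order $\Delta^{1/2}$ for $q=\infty$, $\Delta^{(q-2)/(2q-2)}$ for $2<q<\infty$, and $(\log(1/\Delta))^{-1/2}$ for $q=2$. For $q<2$ it need not vanish. For an individual integrable graphon, approximation always succeeds if and only if small sets cannot start large cascades. For power-law random graphs, the threshold is degree exponent three. The results need no continuity of graphons or policies, and allow interaction in the dynamics and fully informed deviations.

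## 1 Introduction

Nash equilibria of Markov games with many agents are hard to compute, so one often solves a limit model instead. On a graph, this is usually justified by showing that most agents gain little by deviating from the limit solution. The remaining agents, however, do want to deviate. If they do, their neighbors' incentives change, and further deviations may follow. We ask when this process stays small, and how accurate the resulting equilibrium can be.

**Mean field games.** The approximate Nash property has been part of mean field game theory since its beginnings (Huang et al., 2006; Lasry & Lions, 2007). For symmetric finite-state games with Lipschitz coefficients, the classical error is $O(N^{-1/2})$. Its constant can grow exponentially with the horizon (Yardim et al., 2024). We fix the horizon and study the effect of the graph.

**Mean field systems on graphs.** Graphon games were developed by Parise & Ozdaglar (2023) and Caines & Huang (2021), among others. Our starting point is Theorem 3 of Cui & Koeppl (2022). For dense graphs converging to a Lipschitz graphon, it shows that a piecewise Lipschitz equilibrium policy is eventually $\varepsilon$-optimal, among local Markov policies, for all but a fraction $p$ of agents.

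Fabian et al. (2023) extend this to sparse graphs using the $L^p$ graphons of Borgs et al. (2019). Their theorem keeps the fraction $p$ and a block-wise Lipschitz assumption, so power-law graphons must be truncated. Lacker & Soret (2023) allow integrable kernels in continuous time, without interaction in the dynamics. Their errors vanish on average, and uniformly under further structural assumptions. Zhou et al. (2024) prove an averaged result in discrete time, and Amini et al. (2026) treat state-action interactions with Lipschitz equilibrium policies. We know of no earlier matching bounds for the all-agent problem, and no characterization of the graphons for which it is solvable.

Our obstruction is a form of contagion in coordination games (Morris, 2000). The critical role of degree exponent three is known for bootstrap percolation (Amini & Fountoulakis, 2014; Schoenebeck & Yu, 2016).

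**Our contribution.** We (i) find the optimal all-agent error for $L^q$ graphons, jointly in $N$ and the cut norm, with a threshold at $q=2$; (ii) obtain the optimal errors with local Markov policies in the dense setting of Cui and Koeppl; (iii) prove the $(\varepsilon,p)$ statement for every integrable graphon, and characterize the graphons for which $p$ can be removed; and (iv) show that the obstruction occurs almost surely in power-law random graphs.

## 2 Dense and sparse graph mean field games

Let $\mathcal I=[0,1]$, and write $|S|$ for the Lebesgue measure of $S\subseteq\mathcal I$. A *graphon* is a symmetric integrable function $W:\mathcal I^2\to[0,\infty)$. It acts by $Wm(\alpha)=\int W(\alpha,\beta)m(\beta)\,d\beta$.

A *network* is a symmetric nonnegative $N\times N$ matrix $(\xi_{ij})$. Examples are adjacency matrices of simple graphs, and *rescaled simple graphs*, whose edges all have weight $1/\rho$ for a density parameter $\rho$. We identify agent $i$ with $\mathcal I_i=((i-1)/N,i/N]$. Vectors then become step functions, the network becomes a step graphon $W_N$, and $|S|$ is the fraction of agents in a set $S$ of agents. Put

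$$\delta=\|W_N-W\|_\square=\sup_{A,B}\Big|\int_{A\times B}(W_N-W)\Big|,\qquad \Delta=\delta+\frac1N .$$

We use the cut norm through the following inequality (Lovász, 2012, Lemma 8.11):

$$\|(W_N-W)m\|_1\le4\delta\qquad\text{whenever }|m|\le1. \tag{1}$$

**Finite agent graph game.** The state space $\mathcal X$ and action space $\mathcal U$ are finite, and $t\in\{0,\dots,T-1\}$. Measures on $\mathcal X$ carry the $\ell^1$ norm, and $\mathbf e_x$ is the unit mass at $x$. Initial states are independent with law $\mu_0$. Given the past and the actions $U^i_t$, agents move independently according to

$$X^i_{t+1}\sim P(\cdot\mid X^i_t,U^i_t,\mathbb G^i_t),\qquad \mathbb G^i_t=\frac1N\sum_j\xi_{ij}\mathbf e_{X^j_t}.$$

Agent $i$ maximizes $J_i=\mathbb E\sum_t r(X^i_t,U^i_t,\mathbb G^i_t)$. The following assumption holds throughout.

**Assumption 1.** We have $|r|\le1$, and $r$ and $P$ are $L$-Lipschitz in the measure argument, where $L\ge1$.

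Coefficients defined only for measures of mass at most one can be extended through $G\mapsto G/\max(1,\|G\|)$. So, after scaling $r$, this includes the games of Cui & Koeppl (2022).

A *strategy* selects an action distribution from the history of all agents' states and past actions. Agents randomize independently. A *policy* is a strategy $\pi_t(u\mid x)$ that uses only the time and the agent's current state. For a strategy profile, let $\varepsilon_i$ be the largest increase of $J_i$ that agent $i$ can obtain by switching to any other strategy.

**Definition 1.** A profile is an *$(\varepsilon,p)$-Nash equilibrium* if $|\{i:\varepsilon_i>\varepsilon\}|\le p$. It is an *$\varepsilon$-Nash equilibrium* if $\varepsilon_i\le\varepsilon$ for every $i$.

**Graphon mean field game.** A measurable family of policies $\boldsymbol\pi=(\pi^\alpha)_{\alpha\in\mathcal I}$ generates $\boldsymbol\mu$ through $\mu^\alpha_0=\mu_0$ and

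$$\mu^\alpha_{t+1}=\sum_{x,u}\mu^\alpha_t(x)\pi^\alpha_t(u\mid x)P(\cdot\mid x,u,\mathbb G^\alpha_t),\qquad \mathbb G^\alpha_t=\int W(\alpha,\beta)\mu^\beta_t\,d\beta.$$

For a deterministic flow $G=(G_t)$, let $v(G)$ be the optimal value of the single-agent problem with initial law $\mu_0$, rewards $r(\cdot,\cdot,G_t)$ and transitions $P(\cdot\mid\cdot,\cdot,G_t)$.

**Definition 2.** The pair $(\boldsymbol\pi,\boldsymbol\mu)$ is a *graphon mean field equilibrium* (GMFE) if $\pi^\alpha$ attains $v(\mathbb G^\alpha)$ for almost every $\alpha$.

## 3 Theoretical analysis

Existence needs no regularity of the graphon. The argument is standard; compare Lacker & Soret (2023).

**Proposition 1.** *Every game has a GMFE on every graphon.*

A merely measurable family cannot usefully be evaluated at $i/N$. We instead average its occupation measures, as is customary for Markov decision processes (Puterman, 1994):

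$$\bar\nu^i_t(x,u)=N\!\int_{\mathcal I_i}\!\mu^\alpha_t(x)\pi^\alpha_t(u\mid x)\,d\alpha,\quad \bar\mu^i_t(x)=\sum_u\bar\nu^i_t(x,u),\quad \bar\pi^i_t(u\mid x)=\frac{\bar\nu^i_t(x,u)}{\bar\mu^i_t(x)}.$$

Where the denominator vanishes, we use $\pi^{i/N}_t(u\mid x)$. The distance of a strategy profile from the GMFE is

$$D=\max_t\frac1N\sum_i\big\|\mathcal L(X^i_t)-\bar\mu^i_t\big\|.$$

Our first main result says how small $\varepsilon$ can be while $D$ stays small. Define

$$\varphi_q(\Delta)=\begin{cases}\Delta^{1/2},&q=\infty,\\ \Delta^{\frac{q-2}{2q-2}},&2<q<\infty,\\ (\log(1/\Delta))^{-1/2},&q=2,\\ 1,&1\le q<2.\end{cases}$$

Constants $C$ depend only on $T$, $L$, $|\mathcal X|$ and, where it appears, $K$.

**Theorem 1.** *Let $2\le q\le\infty$ and $\|W\|_q\le K$. For every GMFE and every network with $\Delta\le1/2$, there is a $C\varphi_q(\Delta)$-Nash equilibrium in which all agents outside a set $S$ use their policies $\bar\pi^i$. Moreover:*

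- *if $q>2$, then $|S|\le\Delta/\varphi_q(\Delta)$ and $D\le C\Delta^{1/2}$;*
- *if $q=2$, then $|S|\le\Delta^{1/4}$ and $D\le C\Delta^{1/8}$.*

No bound on the degrees or weights of the network is assumed. The error is optimal in both parameters, and the range of $q$ cannot be enlarged.

**Theorem 2.** *There is one game with $T=2$ for which the following holds. For each $q\in[1,\infty]$ there is $c_q>0$ such that, whenever $\bar\delta\ge0$ and $\bar\Delta=\bar\delta+1/N\le1/144$, there exist a graphon with $\|W\|_q\le7$, a GMFE, and an $N$-agent network with $\delta\le\bar\delta$, on which every $c_q\varphi_q(\bar\Delta)$-Nash equilibrium has $D\ge1/8$.*

*For fixed $\bar\delta\in(0,1/144]$, the same conclusion with error $c_q\varphi_q(\bar\delta)$ holds for suitable rescaled simple graphs with arbitrarily large $N$.*

In Theorem 1, the agents in $S$ may use the full state. On dense graphs this is unnecessary.

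**Theorem 3.** *Suppose $W\le1$ and $W_N\le1$, and fix any GMFE.*

*(a) For every $p\in(0,1)$, the profile $(\bar\pi^i)_i$ is a $\big(C(\delta/p+N^{-1/2}),\,p\big)$-Nash equilibrium.*

*(b) There is a $C\sqrt\Delta$-Nash equilibrium with $D\le C\sqrt\Delta$ that consists of policies. Each agent's policy is determined by the GMFE, its index and its own row of the network.*

*Both error bounds have optimal order, already for simple graphs and $W\equiv1$.*

**Remark 1.** If $\boldsymbol\pi$ is Lipschitz up to finitely many jumps, then $\bar\pi^i$ and $\pi^{i/N}$ differ by $O(1/N)$ for all but $O(1)$ agents. Part (a) then holds for $(\pi^{i/N})_i$, with $O(1/N)$ added to both entries (Appendix A.2.8). This recovers Theorem 3 of Cui & Koeppl (2022) with a rate and a larger class of deviations.

Theorems 1 and 2 concern classes of graphons. To decide the question for a single graphon, define for $m:\mathcal I\to[0,1]$ and measurable $S$

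$$\Theta m=1\wedge(m+Wm),\qquad F_{k,\eta}(S)=S\cup\{W\Theta^k\mathbf 1_S>\eta\}.$$

Thus $F_{k,\eta}$ adds the agents on whom $S$ has influence greater than $\eta$ within $k+1$ steps.

**Definition 3.** A graphon is *fragile* if there are $k\in\mathbb N_0$ and $\eta,\theta>0$ such that sets $S$ of arbitrarily small measure satisfy $|F^l_{k,\eta}(S)|\ge\theta$ for some $l=l(S)$. Otherwise it is *robust*.

We call a GMFE *realizable* along a sequence of networks if there are $\varepsilon(N)$-Nash equilibria with $\varepsilon(N)\to0$ and $D\to0$.

**Theorem 4.** *Let $W$ be any graphon.*

*(a) If $\|W_N-W\|_\square\to0$, then for every GMFE and all $\varepsilon,p>0$, the profile $(\bar\pi^i)_i$ is an $(\varepsilon,p)$-Nash equilibrium for all large $N$.*

*(b) Every GMFE of every game is realizable along every sequence of networks with $\|W_N-W\|_\square\to0$ if and only if $W$ is robust.*

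In particular, Theorem 1 implies that every square-integrable graphon is robust. On a fragile graphon, (a) still holds, yet all sufficiently accurate equilibria of the finite games may stay far from the GMFE.

## 4 Constructing approximate Nash equilibria

We release a small set of agents from the mean field policy. The set is chosen so that nothing its members do can seriously affect the others.

Let $(Y^i_t,V^i_t)_t$ be independent reference chains with $Y^i_0\sim\mu_0$, actions $V^i_t\sim\bar\pi^i_t(\cdot\mid Y^i_t)$, and transition kernels $\bar P^i_t$ satisfying

$$\bar\nu^i_t(x,u)\bar P^i_t(\cdot\mid x,u)=N\int_{\mathcal I_i}\mu^\alpha_t(x)\pi^\alpha_t(u\mid x)P(\cdot\mid x,u,\mathbb G^\alpha_t)\,d\alpha. \tag{2}$$

By induction, $(Y^i_t,V^i_t)$ has law $\bar\nu^i_t$. Let $H^i_t=\frac1N\sum_j\xi_{ij}\bar\mu^j_t$. The *mismatch* and the *fluctuation* of agent $i$ are

$$g(i)=\sum_tN\!\int_{\mathcal I_i}\!\|\mathbb G^\alpha_t-H^i_t\|\,d\alpha,\qquad f(i)=\sum_t\mathbb E\Big\|\frac1N\sum_j\xi_{ij}\mathbf e_{Y^j_t}-H^i_t\Big\|.$$

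Put $b=g+f$ and $\Theta_Nm=1\wedge(m+W_Nm)$. For a set $S$ of agents, define

$$y_S=\Theta_N^T\big(1\wedge(\mathbf 1_S+b)\big),\qquad \Lambda_S=b+W_Ny_S .$$

The *exposure* $\Lambda_S$ is increasing in $S$. Up to a constant, it bounds the error in each agent's neighborhood when the agents in $S$ behave arbitrarily. We use two constructions.

- **Greedy release at level $\eta$.** Start with $S=\emptyset$. While some $i\notin S$ has $\Lambda_{S\cup\{i\}}(i)>\eta$, add one such agent. At the end, agents outside $S$ use $\bar\pi^i$. The agents in $S$ play an exact Nash equilibrium of the resulting finite-horizon stochastic game with state $(X^1_t,\dots,X^N_t)$. One exists by Nash's theorem and backward induction.
- **Local release, for dense graphs.** Let $S=\{g>\sqrt\delta\}$. Each $i\in S$ uses the policy obtained by backward induction against $H^i$. The other agents use $\bar\pi^i$.

Testing $S\cup\{i\}$ accounts for the effect of agent $i$'s own deviation on its neighbors. By monotonicity, every set visited by greedy release satisfies

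$$S\subseteq\{\Lambda_S>\eta\}. \tag{3}$$

Theorem 1 is proved by finding a range of sizes in which (3) is impossible.

## 5 Examples

All lower bounds use the **Contagion** game, with parameters $k\in\mathbb N_0$ and $d_0\in\{0,1\}$. It has $T=k+2$, $\mathcal U=\{0,1\}$ and

$$\mathcal X=\{*\}\cup\{(w,z,\zeta):w,z\in\{0,1\},\ \zeta=\pm1\}.$$

Here $w$ records adoption of a product, $z$ records awareness of it, and $\zeta$ is noise. All agents start at $*$, where the reward is zero. From $*$, action $u$ leads to $(u,u,\zeta)$ with a uniform sign $\zeta$. Later actions have no effect: $w$ and $\zeta$ stay fixed, and the next value of $z$ is $1$ with probability $\max(z,1\wedge G(z=1))$. The reward is

$$r((w,z,\zeta),u,G)=w\cdot\min\Big\{1,\ G(z=1)+|G(\zeta=1)-G(\zeta=-1)|+(d_0-G(\mathcal X))^+\Big\}.$$

Assumption 1 holds with $L=3$. If $W1\ge d_0$ and nobody adopts, every policy earns zero in the limit game. This gives the *passive GMFE*.

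**Power-law random graphs.** Let $W_a(x,y)=(xy)^{-a}$ with $0<a<1$, which has degree exponent $1+1/a$. Let $d=d_N$ satisfy $d/\log N\to\infty$ and $d\le N^{1/3}$. Join distinct agents $i,j$ independently with probability $1\wedge\frac dNW_a(\frac iN,\frac jN)$, and give each edge weight $N/d$.

**Theorem 5.** *Almost surely, these networks converge to $W_a$ in cut norm, and the following hold.*

*(a) If $a<1/2$, every GMFE of every game is realizable along them.*

*(b) If $a\ge1/2$, then for all large $N$, every $\frac1{96}$-Nash equilibrium of Contagion with $k=d_0=0$ has distance $D\ge1$ from the passive GMFE.*

**Remark 2.** The failure in (b) does not depend on indifference. Charge $1/192$ for adoption, so that not adopting is strictly optimal in the passive GMFE. Every $\frac1{192}$-Nash equilibrium of the new game is a $\frac1{96}$-Nash equilibrium of the old one, and so has $D\ge1$.

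## 6 Conclusion

The approximate Nash property for most agents holds on every integrable graphon. The version for all agents holds exactly on robust graphons, and its optimal rate on $L^q$ classes is $\varphi_q$. Our constants grow exponentially with the horizon, and we have not treated infinite horizons. The necessity in Theorem 4(b) uses weighted networks. We obtain it with rescaled simple graphs for power laws, and leave open whether such graphs suffice for every fragile graphon.

## References

- H. Amini, Z. Cao, G. Dayanıklı, M. Laurière, K. Shao, A. Sulem. Extended graphon mean-field games in discrete time. arXiv:2609.04737, 2026.
- H. Amini, N. Fountoulakis. Bootstrap percolation in power-law random graphs. *J. Stat. Phys.* 155, 2014.
- C. Borgs, J. Chayes, H. Cohn, Y. Zhao. An $L^p$ theory of sparse graph convergence I. *Trans. Amer. Math. Soc.* 372, 2019.
- P. Caines, M. Huang. Graphon mean field games and their equations. *SIAM J. Control Optim.* 59, 2021.
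- K. Cui, H. Koeppl. Learning graphon mean field games and approximate Nash equilibria. *ICLR*, 2022. arXiv:2112.01280.
- C. Fabian, K. Cui, H. Koeppl. Learning sparse graphon mean field games. *AISTATS*, 2023. arXiv:2209.03880.
- M. Huang, R. Malhamé, P. Caines. Large population stochastic dynamic games. *Commun. Inf. Syst.* 6, 2006.
- D. Lacker, A. Soret. A label-state formulation of stochastic graphon games and approximate equilibria on large networks. *Math. Oper. Res.* 48, 2023. arXiv:2204.09642.
- J.-M. Lasry, P.-L. Lions. Mean field games. *Jpn. J. Math.* 2, 2007.
- L. Lovász. *Large Networks and Graph Limits*. AMS, 2012.
- S. Morris. Contagion. *Rev. Econ. Stud.* 67, 2000.
- F. Parise, A. Ozdaglar. Graphon games: A statistical framework for network games and interventions. *Econometrica* 91, 2023.
- M. Puterman. *Markov Decision Processes*. Wiley, 1994.
- G. Schoenebeck, F.-Y. Yu. Complex contagions on configuration model graphs with a power-law degree distribution. *WINE*, 2016.
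- A.-S. Sznitman. Topics in propagation of chaos. *Lecture Notes in Math.* 1464, 1991.
- B. Yardim, A. Goldman, N. He. When is mean-field reinforcement learning tractable and relevant? arXiv:2402.05757, 2024.
- F. Zhou, C. Zhang, X. Chen, X. Di. Graphon mean field games with a representative player: Analysis and learning algorithm. arXiv:2405.08005, 2024.

## A Appendix

### A.1 Theoretical details

We state four lemmas here and prove all results in Appendix A.2. Relations between functions or subsets of $\mathcal I$ are understood up to null sets. For integrable $\phi\ge0$, put

$$[\phi]_N=\Big(\sum_j\Big(\int_{\mathcal I_j}\phi\Big)^2\Big)^{1/2}.$$

Then $[\phi]_N\le\min(\|\phi\|_1,N^{-1/2}\|\phi\|_2)$. Also $[\phi]_N^2\le\|\phi\|_1\max_j\int_{\mathcal I_j}\phi\to0$. If a random step function $Z$ has independent values in $[0,1]$, then bounding the variance gives

$$\mathbb E|\langle\phi,Z-\mathbb EZ\rangle|\le[\phi]_N. \tag{4}$$

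**Lemma A.1.** *Let $\tau_N(\alpha)=[W(\alpha,\cdot)]_N$. Then $\|g\|_1\le C\delta$, and $b\le b'+C\tau_N$ for some $b'\ge0$ with $\|b'\|_1\le C\delta$.*

**Lemma A.2.** *Let the agents outside $S$ use $\bar\pi^j$, and let those in $S$ use arbitrary strategies. Then:*

*(a) $D\le C\|y_S\|_1$;*

*(b) $\varepsilon_i\le C\Lambda_{S\cup\{i\}}(i)$ for $i\notin S$;*

*(c) $\varepsilon_i\le C(f+W_Ny_S)(i)$ if $i\in S$ uses the backward-induction policy against $H^i$.*

*In particular, greedy release at level $\eta$ yields a $C\eta$-Nash equilibrium.*

**Lemma A.3.** *Fix $W$ and a GMFE, and let $\|W_N-W\|_\square\to0$. Then:*

*(a) $\|y_S-\Theta^T\mathbf 1_S\|_1+\|\Lambda_S-W\Theta^T\mathbf 1_S\|_1\to0$ uniformly over sets $S$ of agents;*

*(b) $\sup_{|A|\le h}\|\Theta^T\mathbf 1_A\|_1\to0$ as $h\to0$;*

*(c) for all $\eta,s>0$ there are $h>0$ and a set $E$ with $|E|\le s$ such that $\{W\Theta^T\mathbf 1_A>\eta/4\}\subseteq E$ whenever $|A|\le h$.*

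**Lemma A.4.** *Consider an $(\eta/24)$-Nash equilibrium of Contagion on any network, where $0<\eta\le1$. Let $Q$ be the set of agents who adopt with probability at least $1/2$. Then $i\in Q$ if any of the following holds:*

1. *$W_N1(i)\le d_0-\eta$;*
2. *$\frac1N(\sum_j\xi_{ij}^2)^{1/2}\ge\eta$;*
3. *$W_N\mathbf 1_Q(i)\ge\eta$;*
4. *$\mathbb E[1\wedge\mathbb G^i_{k+1}(z=1)]\ge\eta$.*

*The distance from the passive GMFE satisfies $D\ge|Q|$.*

### A.2 Proofs

#### A.2.1 Proof of Proposition 1

Let $\mathcal K$ be the set of measurable maps $\nu:\mathcal I\to\mathcal P(\mathcal X\times\mathcal U)^T$. It is convex, and compact and metrizable in the weak topology of $L^2$. The state marginals of $\nu$ define neighborhood flows $\mathbb G^\alpha[\nu]$. If $\nu_n\to\nu$ weakly, then $\mathbb G^\alpha[\nu_n]\to\mathbb G^\alpha[\nu]$ for almost every $\alpha$, because the $\nu_n$ are uniformly bounded and $W(\alpha,\cdot)$ is integrable.

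Let $\Phi(\nu)$ consist of those $\tilde\nu\in\mathcal K$ that, for almost every $\alpha$, have initial state law $\mu_0$, satisfy the forward equations under $\mathbb G^\alpha[\nu]$, and earn $v(\mathbb G^\alpha[\nu])$. Backward induction with a fixed tie-breaking order shows that $\Phi(\nu)\ne\emptyset$.

The defining conditions are linear equations in $\tilde\nu^\alpha$, with bounded coefficients that are continuous in $\mathbb G^\alpha[\nu]$. So $\Phi$ has convex values. Its graph is closed, since weak convergence is preserved under multiplication by bounded, almost everywhere convergent coefficients. The Kakutani–Fan–Glicksberg theorem gives a fixed point. Writing it as $\mu^\alpha_t(x)\pi^\alpha_t(u\mid x)$ gives a GMFE. ∎

#### A.2.2 Proof of Lemma A.1

On $\mathcal I_i$ we have $H^i_t=W_N\mu_t$, so (1) gives $\|g\|_1\le4T|\mathcal X|\delta$. Let $\chi_{t,x}(j)=\mathbf 1_{\{Y^j_t=x\}}-\bar\mu^j_t(x)$. Then

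$$f=\sum_{t,x}\mathbb E|W_N\chi_{t,x}|\le\sum_{t,x}\mathbb E|(W_N-W)\chi_{t,x}|+\sum_{t,x}\mathbb E|W\chi_{t,x}|.$$

By (1), the first sum on the right has $L^1$ norm at most $4T|\mathcal X|\delta$. By (4), the second is at most $T|\mathcal X|\tau_N$. Take $b'$ to be $g$ plus the first sum. ∎

#### A.2.3 Proof of Lemma A.2

**Coupling.** We couple the game with the reference chains, in the manner of Sznitman (1991). Set $X^j_0=Y^j_0$. Given the joint past, proceed independently over $j$. If $j\notin S$ and $X^j_t=Y^j_t$, draw a common action $U^j_t=V^j_t$. Otherwise draw the two actions independently. Then draw the next states from a maximal coupling of their transition laws. Both systems have their prescribed laws.

Let $m_t(j)=\mathbb P(X^j_t\ne Y^j_t)$ and $e_t(j)=\mathbb E\|\mathbb G^j_t-H^j_t\|$. The triangle inequality gives

$$e_t\le f+2W_Nm_t. \tag{5}$$

By (2) and the Lipschitz assumption,

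$$\mathbb E\|\bar P^j_t(\cdot\mid Y^j_t,V^j_t)-P(\cdot\mid Y^j_t,V^j_t,H^j_t)\|\le Lg(j).$$

Consequently,

$$m_{t+1}(j)\le m_t(j)+L\big(e_t(j)+g(j)\big)\qquad(j\notin S). \tag{6}$$

Write $y_t=\Theta_N^t(1\wedge(\mathbf 1_S+b))$, which increases with $t$. If $m_t\le C_ty_t$ with $C_t\ge1$, then (5) and (6) give

$$m_{t+1}\le1\wedge(\mathbf 1_S+Lb+m_t+2LW_Nm_t)\le Ly_0+2LC_ty_{t+1}.$$

Since $m_0=0$, induction yields $m_t\le Cy_S$ for all $t$. This proves (a). It also shows that, whatever the agents in $S$ do,

$$e_t\le C(f+W_Ny_S). \tag{7}$$

**Comparison with a deterministic flow.** Let $v_t$ be the optimal value functions for a flow $G$, so that $|v_t|\le T$ and $v_T=0$. For any profile, the Bellman inequality and Assumption 1 give

$$\mathbb E\big[r(X^i_t,U^i_t,\mathbb G^i_t)+v_{t+1}(X^i_{t+1})-v_t(X^i_t)\big]\le L(1+T)\,\mathbb E\|\mathbb G^i_t-G_t\|.$$

Summing over $t$,

$$J_i-v(G)\le C\sum_t\mathbb E\|\mathbb G^i_t-G_t\|. \tag{8}$$

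If $i$ uses the backward-induction policy against $G$, the Bellman inequality is an equality, and the same bound holds for $|J_i-v(G)|$. Taking $G=H^i$, and using (7) with and without a deviation of $i\in S$, proves (c).

**Agents outside $S$.** Let $i\notin S$ and $\bar v_i=N\int_{\mathcal I_i}v(\mathbb G^\alpha)\,d\alpha$. After any deviation of $i$, (7) holds with $S\cup\{i\}$ in place of $S$. Apply (8) with $G=\mathbb G^\alpha$ and average over $\alpha\in\mathcal I_i$. This bounds the deviation payoff by $\bar v_i+C\Lambda_{S\cup\{i\}}(i)$.

Without the deviation, optimality of $\pi^\alpha$ gives

$$\bar v_i\le\sum_t\mathbb E\,r(Y^i_t,V^i_t,H^i_t)+Lg(i)\le J_i+\sum_t\big(2m_t(i)+Le_t(i)\big)+Lg(i).$$

By (6) and (7), the right side is at most $J_i+C\Lambda_S(i)$. Monotonicity of $\Lambda$ proves (b). ∎

#### A.2.4 Proof of Lemma A.3

Let $\omega(h)=\sup\{\|Wm\|_1:|m|\le1,\ \|m\|_1\le h\}$. Since $\|Wm\|_1\le\langle W1,|m|\rangle$ and $W1$ is integrable, $\omega(h)\to0$ as $h\to0$. Iterating $\|\Theta m\|_1\le\|m\|_1+\omega(\|m\|_1)$ proves (b).

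We have $\tau_N\to0$ almost everywhere and $\tau_N\le W1$. Hence $\|b\|_1\to0$ by Lemma A.1. For $m,m'$ with values in $[0,1]$, (1) gives

$$\|W_Nm-Wm'\|_1\le4\delta+\omega(\|m-m'\|_1).$$

Start from $\|1\wedge(\mathbf 1_S+b)-\mathbf 1_S\|_1\le\|b\|_1$ and apply this inequality $T+1$ times. This proves (a).

For (c), let $R_n(\alpha)=\int(W(\alpha,\beta)-n)^+\,d\beta$. Then $Wm\le n\|m\|_1+R_n$ for $0\le m\le1$, and $\|R_n\|_1\to0$. Choose $n$ so that $E=\{R_n>\eta/8\}$ has measure at most $s$. By (b), choose $h$ so that $n\|\Theta^T\mathbf 1_A\|_1\le\eta/8$ whenever $|A|\le h$. ∎

#### A.2.5 Proof of Lemma A.4

Only the actions at time zero matter. They are independent, because the initial state is deterministic. Let $p_i$ be the probability that $i$ adopts, and let $\gamma_i\ge0$ be its payoff if it adopts with certainty. Then $\varepsilon_i=(1-p_i)\gamma_i$. It therefore suffices to show $\gamma_i\ge\eta/12$ in each case.

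Rewards are nonnegative. Moreover, adoption by $i$ can only increase everyone's awareness, as one sees by driving the transitions with common uniform variables. So $\gamma_i\ge\eta$ in cases 1 and 4.

In case 2, the sum $\Sigma=\frac1N\sum_j\xi_{ij}\zeta_j$ satisfies $\mathbb E\Sigma^2\ge\eta^2$ and $\mathbb E\Sigma^4\le3(\mathbb E\Sigma^2)^2$. The Paley–Zygmund inequality gives $\mathbb P(|\Sigma|\ge\eta/2)\ge3/16$. Hence $\gamma_i\ge3\eta/32\ge\eta/12$.

In case 3, let $\lambda=\eta/W_N\mathbf 1_Q(i)\le1$. The variable $\frac\lambda N\sum_{j\in Q}\xi_{ij}U^j_0$ is at most $1\wedge\mathbb G^i_1(z=1)$, and its mean is at least $\eta/2$. Hence $\gamma_i\ge\eta/2$.

Finally, $\|\mathcal L(X^i_1)-\bar\mu^i_1\|=2p_i$, so $D\ge|Q|$. ∎

#### A.2.6 Proof of Theorem 1

Assume $K\ge1$. Let $q'\in[1,2]$ be the conjugate exponent of $q$, and put $R(\alpha)=\|W(\alpha,\cdot)\|_q$. Then

$$Wm\le R\,\|m\|_{q'},\qquad \|R\|_{q'}\le\|R\|_q\le K,\qquad \tau_N\le RN^{-1/2}.$$

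We also use $\|1\wedge\phi\|_{q'}\le\|\phi\|_1^{1/q'}$ for $\phi\ge0$.

**Exposure of a small set.** Let $s\ge\Delta^{q'/2}$, so that $s\ge\Delta$ and $s^{1/q'}\ge N^{-1/2}$. Suppose $|S|\le2s$. By Lemma A.1,

$$\|1\wedge(\mathbf 1_S+b)\|_{q'}\le|S|^{1/q'}+\|b'\|_1^{1/q'}+CN^{-1/2}\le Cs^{1/q'}.$$

For $0\le m\le1$ we have $\Theta_Nm\le m+Wm+1\wedge|(W_N-W)m|$, and therefore

$$\|\Theta_Nm\|_{q'}\le(1+K)\|m\|_{q'}+(4\delta)^{1/q'}.$$

It follows that $\|y_S\|_{q'}\le Cs^{1/q'}$ and

$$\Lambda_S\le b'+|(W_N-W)y_S|+CRs^{1/q'}.$$

The first two terms have $L^1$ norm at most $C\delta$. By Markov's inequality, for a constant $C_1$,

$$|\{\Lambda_S>\eta\}|\le\frac{C_1\Delta}{\eta}+\psi(s),\qquad\text{where }\ \psi(s)=\Big|\Big\{R>\frac{\eta}{C_1s^{1/q'}}\Big\}\Big|. \tag{9}$$

Suppose the bound in (9) is smaller than $s$. By (3), greedy release visits no set with $s\le|S|\le2s$. Its steps have size $1/N\le s$, so it stops with $|S|<s$. Lemma A.2 then gives a $C\eta$-Nash equilibrium with $D\le Cs^{1/q'}$. We take $\eta=4C_1K\varphi_q(\Delta)$, and it remains to choose $s$.

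**The case $q>2$.** Take $s=\Delta^{q'/2}=\Delta/\varphi_q(\Delta)$. The first term in (9) is at most $s/4$. If $q=\infty$, then $\psi(s)=0$. Otherwise,

$$\psi(s)\le\Big(\frac{C_1K\Delta^{1/2}}{\eta}\Big)^q=4^{-q}\Delta^{q/(2q-2)}=4^{-q}s.$$

**The case $q=2$.** Let $\ell=\log(1/\Delta)$. By Fubini's theorem,

$$\int_0^\infty\frac{\psi(s)}{s}\,\frac{ds}{s}=\frac{C_1^2\|R\|_2^2}{\eta^2}\le\frac\ell{16}.$$

The interval $[\Delta^{1/2},\Delta^{1/4}]$ has measure $\ell/4$ under $ds/s$. So it contains an $s$ with $\psi(s)\le s/4$. For this $s$, the first term in (9) is at most $\Delta\sqrt\ell/4\le\Delta^{1/2}/4\le s/4$. ∎

#### A.2.7 Proof of Theorem 2

Use Contagion with $k=0$ and $d_0=1$. Put $\bar q=\max(q,2)$ and $\kappa=\frac{\bar q-2}{2\bar q-2}$, with $\kappa=1/2$ if $q=\infty$. For a constant $c\le1/8$ chosen below, set

$$\eta=c\,\varphi_q(\bar\Delta)\le c\bar\Delta^\kappa,\qquad s=\frac{\lceil N\bar\Delta^{1-\kappa}\rceil}{N}\in[\bar\Delta^{1-\kappa},2\bar\Delta^{1-\kappa}].$$

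Then $s\le1/6$.

**The graphon.** Choose disjoint sets of agents $B_0,\dots,B_M$ with $|B_l|=2^ls$, where $M$ is maximal subject to their total measure being at most $1/2$. Then $M\ge1$ and $|B_M|>1/8$. Let $O$ be the set of remaining agents, so that $|O|\ge1/2$. For $0\le\lambda\le2s^{-1/\bar q}$, define

$$W^\lambda=\begin{cases}\eta/|B_l|&\text{on }B_l\times B_{l+1},\ l<M,\\ \lambda&\text{on }B_0\times O,\\ 2&\text{on }(\mathcal I\setminus B_0)\times O,\end{cases}$$

extended symmetrically and by zero elsewhere. Its degree function $W^\lambda1$ equals $2\eta+\lambda|O|$ on $B_0$ and is at least $1$ elsewhere. Moreover,

$$\|W^\lambda\|_q\le2+\lambda(2s)^{1/q}+\eta\Big(4\sum_{l<M}|B_l|^{2-q}\Big)^{1/q},$$

where the last term means $\eta/s$ if $q=\infty$. The middle term is at most $4$. Up to a factor depending only on $q$, the last term is at most

$$\eta s^{2/q-1}\le c\quad(q>2),\qquad \eta\sqrt{\log(1/\bar\Delta)}=c\quad(q=2),\qquad \eta=c\quad(q<2).$$

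For $q>2$ we used $(1-\kappa)(1-2/q)=\kappa$. Choose $c$ so small that $\|W^\lambda\|_q\le7$.

**First case: $\bar\delta\ge1/N$.** Take $W=W^{(1-2\eta)/|O|}$ and $W_N=W^{(1-3\eta)/|O|}$. Then $\delta\le2s\eta\le4c\bar\Delta\le\bar\delta$. The agents in $B_0$ have degree $1$ in $W$ and $1-\eta$ in $W_N$, so they satisfy condition 1 of Lemma A.4.

**Second case: $\bar\delta<1/N$.** Take $W_N=W=W^\lambda$ with $\lambda=2s^{-1/\bar q}$. The agents in $B_0$ satisfy condition 2, because

$$\frac1N\Big(\sum_j\xi_{ij}^2\Big)^{1/2}\ge\lambda\sqrt{|O|/N}\ge s^{-1/\bar q}\bar\Delta^{1/2}\ge\tfrac12\bar\Delta^\kappa\ge\eta.$$

**The cascade.** In both cases $W1\ge1$, so the passive GMFE exists. In every $(\eta/24)$-Nash equilibrium we have $B_0\subseteq Q$. Since $W_N\mathbf 1_{B_l}=\eta$ on $B_{l+1}$, condition 3 gives $B_l\subseteq Q$ for all $l$ by induction. Hence $D\ge|B_M|>1/8$.

**Rescaled simple graphs.** Apply the first case with $\bar\delta/2$ and $\lceil2/\bar\delta\rceil$ agents. Let $\rho=1/\max_{i,j}\xi_{ij}$, and replace each agent by $n$ copies. Join distinct copies of $i$ and $j$ independently with probability $\rho\xi_{ij}$ and weight $1/\rho$.

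Let $n\to\infty$. By Hoeffding's inequality and a union bound over all pairs of vertex sets, the cut distance to the original network tends to zero in probability. By a union bound over vertices, so does the largest change in any $W_N1(i)$ or $W_N\mathbf 1_{B_l}(i)$. With high probability, therefore, $\delta\le\bar\delta$ and the cascade argument applies with $\eta/2$. Since $\varphi_q(\bar\delta/2)\ge\varphi_q(\bar\delta)/2$, this only changes $c_q$. ∎

#### A.2.8 Proof of Theorem 3

**Upper bounds.** Since $W_N\le1$, we have $W_Nm\le\|m\|_1$ for $m\ge0$, and (4) gives $f\le CN^{-1/2}$. With Lemma A.1,

$$W_Ny_S\le\|y_S\|_1\le2^T(|S|+\|b\|_1)\le C(|S|+\delta+N^{-1/2}).$$

Lemma A.2(b) with $S=\emptyset$ gives $\varepsilon_i\le C(g(i)+\delta+N^{-1/2})$. Markov's inequality for $g$ proves (a). For (b), local release has $|S|\le C\sqrt\delta$, and $g\le\sqrt\delta$ outside $S$. The three parts of Lemma A.2 give the claim.

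For Remark 1, put the $O(1)$ agents whose intervals meet a jump into $S$. For the other agents, couple $\pi^{i/N}$ and $\bar\pi^i$ so that their actions at a common state differ with probability $O(1/N)$. The proof of Lemma A.2 then holds with $g+O(1/N)$ in place of $g$.

**Lower bounds.** Take $W\equiv1$ and the passive GMFE of Contagion with $k=0$ and $d_0=1$.

For (a), the proof of Lemma A.4, case 2, shows that on the complete graph every agent has $\varepsilon_i\ge\sqrt{N-1}/(12N)$ under the passive profile. Next, delete from the complete graph all edges between two disjoint sets of measures $s$ and $s'$. Then $\delta\le2ss'+1/N$, and a fraction $s$ of agents has $\varepsilon_i\ge s'$. So both terms in (a) are needed.

For (b), delete instead all edges inside a set of measure $s\ge N^{-1/2}$. Then $s^2\le\Delta\le3s^2$. With $\eta=s$, the agents in this set satisfy condition 1 of Lemma A.4, and all others then satisfy condition 3. Hence every $(s/24)$-Nash equilibrium has $D\ge1$. ∎

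#### A.2.9 Proof of Theorem 4

For the first two parts of the proof, fix $\eta,s>0$ and take $h$ and $E$ from Lemma A.3(c). For $N\ge2/h$, any ordered set of agents can be split into at most $M=\lceil2/h\rceil$ consecutive blocks of measure at most $h$. The number $M$ does not depend on $N$.

**Part (a).** Split $B=\{i:\Lambda_{\{i\}}(i)>\eta\}$ into such blocks $A_n$. By monotonicity,

$$A_n\subseteq\{\Lambda_{A_n}>\eta\}\subseteq E\cup\{|\Lambda_{A_n}-W\Theta^T\mathbf 1_{A_n}|>\eta/2\}.$$

Lemma A.3(a) gives $|B|\le s+o(1)$. Outside $B$, Lemma A.2(b) gives $\varepsilon_i\le C\eta$. Since $\eta$ and $s$ are arbitrary, (a) follows.

**Robustness is sufficient.** Let $W$ be robust, and let $S^N$ be the output of greedy release at level $\eta$. We claim that $|S^N|\to0$. Suppose instead that $|S^N|\ge\theta>0$ for infinitely many $N$.

Split $S^N$ into blocks $A_1,A_2,\dots$ in order of release. Put $S_0=\emptyset$, $S_n=A_1\cup\dots\cup A_n$, and

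$$E_n=\{|\Lambda_{S_n}-W\Theta^T\mathbf 1_{S_n}|>\eta/2\}.$$

By (3), $A_n\subseteq\{\Lambda_{S_n}>\eta\}$. If $m\le m'+m''$, then $\Theta m\le\Theta m'+\Theta m''$. Hence $\Theta^T\mathbf 1_{S_n}\le\Theta^T\mathbf 1_{S_{n-1}}+\Theta^T\mathbf 1_{A_n}$, and so

$$A_n\subseteq\{W\Theta^T\mathbf 1_{S_{n-1}}>\eta/4\}\cup E\cup E_n.$$

Let $E^*=E\cup\bigcup_nE_n$. By induction, $S_n\subseteq F^n_{T,\eta/4}(E^*)$. Thus $|F^M_{T,\eta/4}(E^*)|\ge\theta$, while $|E^*|\le2s$ for large $N$ by Lemma A.3(a). Since $s$ is arbitrary, $W$ is fragile, a contradiction.

Lemmas A.2 and A.3(a,b) now give $C\eta$-Nash equilibria with $D\to0$, for each fixed $\eta$. Letting $\eta$ tend to zero slowly enough proves realizability.

**Robustness is necessary.** Let $W$ be fragile with parameters $k,\eta,\theta$. We may assume $\eta\le1$. Use Contagion with this $k$ and $d_0=0$, together with its passive GMFE. Put $\eta'=2^{-k-2}\eta$.

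Fix $s>0$, and choose $S$ with $|S|\le s$ such that $S_l=F^l_{k,\eta}(S)$ has measure at least $\theta$ for some $l$. Choose sets $A_N$, each with an even number of agents, such that $|A_N\triangle S|\to0$. Let $\overline W_N$ be the average of $W$ over the squares $\mathcal I_i\times\mathcal I_j$, so that $\|\overline W_N-W\|_1\to0$. Obtain $W_N$ from $\overline W_N$ by adding weight $N$ along a perfect matching of $A_N$. Then

$$\limsup_N\|W_N-W\|_\square\le s.$$

Take any sequence of $(\eta'/24)$-Nash equilibria on these networks, with sets $Q_N$ as in Lemma A.4. We show by induction on $l$ that

$$|S_l\setminus Q_N|\to0. \tag{10}$$

*Initial case.* Condition 2 of Lemma A.4 gives $A_N\subseteq Q_N$, which proves (10) for $l=0$.

*Induction step.* Assume (10) for $l$. Let $Z_t$ be the random step function of awareness indicators, and put $m_t=2^{-t}\Theta^{t-1}\mathbf 1_{S_l}$. We claim that, for $1\le t\le k+1$,

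$$\mathbb E\big[\langle\phi,m_t-Z_t\rangle^+\big]\to0\qquad\text{for every integrable }\phi\ge0. \tag{11}$$

For $t=1$, this follows from $\mathbb EZ_1\ge\frac12\mathbf 1_{Q_N}$, (10) and (4). Suppose (11) holds at $t$. Apply it with $\phi=W(\alpha,\cdot)$ and use dominated convergence in $\alpha$. Since $W_N\ge\overline W_N$ and $\overline W_N\to W$ in $L^1$, we obtain

$$\mathbb E\|(Wm_t-W_NZ_t)^+\|_1\to0. \tag{12}$$

Let $t\le k$. Given the past, the values of $Z_{t+1}$ are independent, with mean

$$\hat Z_{t+1}=\max(Z_t,1\wedge W_NZ_t)\ge\tfrac12(Z_t+1\wedge W_NZ_t).$$

Also $m_{t+1}\le\frac12(m_t+1\wedge Wm_t)$. Therefore

$$m_{t+1}-\hat Z_{t+1}\le\tfrac12(m_t-Z_t)+\tfrac12\big(1\wedge(Wm_t-W_NZ_t)^+\big).$$

Test this inequality against $\phi$. The first term is controlled by (11). The second is bounded and tends to zero by (12). Applying (4) conditionally to $Z_{t+1}-\hat Z_{t+1}$ proves (11) at $t+1$.

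So (11), and with it (12), holds at $t=k+1$. On $S_{l+1}\setminus S_l$ we have $1\wedge Wm_{k+1}\ge2\eta'$. By (12), $\mathbb E[1\wedge W_NZ_{k+1}]\ge\eta'$ on this set, except on a subset of vanishing measure. Condition 4 of Lemma A.4 proves (10) for $l+1$.

*Conclusion.* The sequence of equilibria was arbitrary. So for all large $N$, every $(\eta'/24)$-Nash equilibrium has $D\ge\theta/2$. Neither $\eta'$, $\theta$ nor the game depends on $s$. Letting $s$ tend to zero slowly enough with $N$ gives networks converging to $W$ along which the passive GMFE is not realizable. ∎

#### A.2.10 Proof of Theorem 5

**Convergence.** The mean kernel $\mathbb EW_N$ is at most $W_a$ and converges to it almost everywhere, hence in $L^1$. For sets $A,B$ of agents, $dN\int_{A\times B}W_N$ is a sum of independent variables in $[0,2]$, with total variance at most $2dN\|W_a\|_1$. By Bernstein's inequality, for a large enough constant $C_a$, it deviates from its mean by more than $C_aN\sqrt d$ with probability at most $2e^{-2N}$. A union bound over the $4^N$ pairs and the Borel–Cantelli lemma give $\|W_N-\mathbb EW_N\|_\square=O(d^{-1/2})$ almost surely.

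**Part (a).** If $a<1/2$, then $W_a\in L^2$, and Theorem 1 applies.

**Part (b).** If $a\ge1/2$, the edge $ij$ has probability at least $1\wedge(d/\sqrt{ij})$. An agent $i\le d$ therefore has expected degree at least $(N-1)\sqrt{d/N}\ge d^2/2$, since $N\ge d^3$. An agent $i>d$ has, in expectation, at least $(i-1)d/i\ge d/2$ neighbors $j<i$.

By Chernoff's inequality, all these counts are at least half the stated bounds with probability at least $1-Ne^{-d/16}$. The failure probabilities are summable, so this holds almost surely for all large $N$.

Apply Lemma A.4 with $\eta=1/4$. The agents $i\le d$ satisfy condition 2, because $\frac1N(\sum_j\xi_{ij}^2)^{1/2}=\sqrt{\deg(i)}/d\ge1/2$. For $i>d$ we have $W_N\mathbf 1_{\{j<i\}}(i)\ge1/4$, so condition 3 applies by induction on $i$. Thus every agent lies in $Q$, and $D\ge1$. ∎
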